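# The Uniform Word Problem for Monoids with Finite Complete Presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The word problem is shown not to be uniformly solvable for finitely presented monoids that admit a finite complete rewriting system. More precisely, each instance of Post's correspondence problem is translated into a finite, locally confluent string rewriting system. This system is complete, with cubic derivational complexity, if the instance has no solution, and it presents the trivial monoid otherwise. The proof rests on a generic construction that compares two asynchronous runs of one machine, and whose critical pairs are joinable whatever the machine does. It follows that Markov's undecidability theorem holds within the class of monoids with finite complete presentations, which strengthens results of Sattler-Klein for regular complete presentations. It also follows that every sound effective confluence criterion fails on some finite complete system.

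**Keywords:** string rewriting, complete presentations, uniform word problem, Markov properties, local confluence

## 1. Introduction

Our main result is that a finite complete presentation may exist for a monoid without its existence being of any algorithmic use. Given a finite presentation, together with the promise that its monoid has *some* finite complete presentation, one cannot decide whether two words are equal. One cannot even decide whether the monoid is trivial.

**Theorem 1.** *From each instance $P$ of Post's correspondence problem one can compute a finite, locally confluent string rewriting system $R_P$ with the following properties. No rule increases length, and every left-hand side has at most three letters.*

1. *If $P$ has no solution, then $R_P$ is complete, every derivation from a word of length $n$ has $O(n^3)$ steps, and the monoid $M_P$ presented by $R_P$ is infinite.*
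2. *If $P$ has a solution, then $M_P$ is trivial and $R_P$ is not confluent.*

*In particular, $M_P$ has a finite complete presentation in both cases.*

The proof is modular. All questions of confluence are settled once, for an arbitrary machine of a simple kind. The undecidable problem enters only through the choice of this machine.

### 1.1. String rewriting

A string rewriting system is *complete* if it is terminating and confluent. A finite complete system solves the word problem of the monoid it presents, by reduction to normal form. It also permits one to decide whether that monoid is trivial, finite, commutative, free, or a group [3, 12].

Having such a system is a proper restriction: Squier exhibited finitely presented monoids with decidable word problem that have none [15]. Moreover, a finite complete system may exist only after a change of generators [8]. We therefore write $\mathcal C$ for the class of all finite presentations whose monoid has a finite complete presentation over some alphabet. A problem is *decidable on $\mathcal C$* if some algorithm halts with the correct answer on every input from $\mathcal C$. Nothing is required of it on other inputs.

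### 1.2. Uniformity

Many conditions that guarantee a decidable word problem do so uniformly. Suppose, for example, that a monoid is known to have a finite complete presentation with length-reducing rules. One may enumerate Tietze transformations until such a presentation appears, since both length reduction and joinability of critical pairs can be checked. In contrast, the bare promise of a decidable word problem yields no uniform algorithm [4].

Sattler-Klein [14] showed that the five properties listed above are undecidable for finitely presented monoids that have decidable word problem and admit a *regular* complete presentation. To our knowledge, the case of *finite* complete presentations has remained open.

The finite case has a particular difficulty. Local confluence of a finite system has a finite certificate, and by Newman's lemma only termination is then missing. But undecidability of termination does not suffice for our purpose. An overlap-free encoding of a deterministic machine is confluent whether or not it terminates, so its irreducible words always represent distinct elements. We need a system that passes the finite test for local confluence, and in which a loop, if one exists among words of any length, identifies two prescribed short words.

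### Outline of the paper

Section 2 recalls the prerequisites and introduces *scanners*, the machines we use. Section 3 associates a *comparison system* with every scanner and proves its local confluence, termination and collapse properties. Section 4 constructs scanners from Post's correspondence problem and proves Theorem 1. Section 5 derives the consequences for decision problems, embeddings and confluence criteria. Section 6 discusses related and future work.

## 2. On complete systems and scanners

### 2.1. Complete systems

A *string rewriting system* over a finite alphabet $\Sigma$ is a set $R$ of rules $l\to r$ with $l,r\in\Sigma^*$. It induces the steps $ulv\to urv$ and presents the monoid $\Sigma^*/{\leftrightarrow^*}$. The empty word is denoted by $\lambda$. For finite terminating $R$, let $d_R(n)$ be the greatest length of a derivation from a word of length at most $n$.

An *overlap* is a word covered by two occurrences of left-hand sides that share a letter. One occurrence may contain the other, and they may coincide if the rules differ. The overlap is *joinable* if the results of the two steps have a common reduct. We use the following classical facts.

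**Lemma 2** ([3, 7, 11]). *A system with non-empty left-hand sides is locally confluent if all its overlaps are joinable. A terminating, locally confluent system is confluent. In a confluent system, distinct irreducible words represent distinct elements.*

The next lemma is routine, and its proof is given in Appendix A.

**Lemma 3.** *Let $R_1$ and $R_2$ be finite complete systems over disjoint alphabets $\Sigma_1$ and $\Sigma_2$.*

1. *The system $R_1\cup R_2$ is complete.*
2. *Suppose that $0\in\Sigma_1$, and that the rules of $R_1$ with $0$ in their left-hand side are exactly $z0\to0$ and $0z\to0$ for all $z\in\Sigma_1$. Then $R_1\cup R_2\cup\{b0\to0,\ 0b\to0: b\in\Sigma_2\}$ is complete.*

*In both cases, the monoids presented by $R_1$ and $R_2$ embed in the resulting monoid.*

### 2.2. Scanners

**Definition 4.** A *scanner* $S$ consists of a finite alphabet $\Gamma=\Gamma_L\sqcup\Gamma_R$, two end markers $\vdash,\dashv\notin\Gamma$, and a set of rules of the following forms, where $x\in\Gamma_L$, $y\in\Gamma_R$ and $x',y'\in\Gamma$:

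$$xy\to x'y',\qquad x{\dashv}\to x'{\dashv},\qquad {\vdash}y\to{\vdash}y'.$$

Distinct rules must have distinct left-hand sides. Each rule of the third form carries a *weight* $\omega\in\mathbb Z/2$, and all other rules have weight $0$.

An *odd cycle* is a derivation ${\vdash}w{\dashv}\to^+{\vdash}w{\dashv}$, with $w\in\Gamma^+$, whose total weight is $1$.

A scanner has no overlaps, since no letter can both end one left-hand side and begin another. Termination of $S$ and the function $d_S$ always refer to *all* words over $\Gamma\cup\{\vdash,\dashv\}$, wherever the markers occur.

## 3. Fundamentals of comparison systems

### 3.1. Comparison systems

We run a scanner independently on two tracks. A pointer $\tau$ moves from left to right and merges the tracks where they agree. It retreats when a step on one track needs the last merged letter. If the pointer reaches the right marker, the merged word is erased. The left marker records the total weight of the steps on both tracks, and this bit determines what remains after erasure.

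**Definition 5.** The *comparison system* $R(S)$ of a scanner $S$ has the alphabet

$$\Sigma=\Gamma\ \sqcup\ \Big\{\tbinom xu: x,u\in\Gamma\Big\}\ \sqcup\ \{\vdash_0,\ \vdash_1,\ \dashv,\ \tau,\ e,\ 0\}.$$

The letters $\binom xu$ are called *columns*. In the rules below, $u,v$ range over $\Gamma$ and $i$ ranges over $\mathbb Z/2$.

* For each rule $xy\to x'y'$ of $S$:

$$\tbinom xu\tbinom yv\to\tbinom{x'}u\tbinom{y'}v \tag{T1}$$

$$x\,\tau\tbinom yv\to\tau\tbinom{x'}x\tbinom{y'}v \tag{T2}$$

$$xy\to x'y' \tag{D1}$$

* For each rule $x{\dashv}\to x'{\dashv}$ of $S$:

$$\tbinom xu{\dashv}\to\tbinom{x'}u{\dashv} \tag{T3}$$

* For each rule ${\vdash}y\to{\vdash}y'$ of $S$, of weight $\omega$:

$${\vdash_i}\,\tau\tbinom yv\to{\vdash_{i+\omega}}\,\tau\tbinom{y'}v \tag{T4}$$

$${\vdash_i}\,y\to{\vdash_i}\,y' \tag{D2}$$

* For all $x\in\Gamma$ and $z\in\Sigma$:

$$\tau\tbinom xx\to x\,\tau \tag{M}$$

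$$\tau{\dashv}\to e,\qquad xe\to e,\qquad {\vdash_0}\,e\to\lambda,\qquad {\vdash_1}\,e\to0 \tag{E}$$

$$z0\to0,\qquad 0z\to0 \tag{Z}$$

The *track rules* (T1)–(T4) are displayed for the upper track. The system also contains their versions for the lower track, obtained by exchanging the two entries of every column. We call (D1) and (D2) the *diagonal rules*.

The words $\lambda$ and $0$ are irreducible, and $0$ represents a zero of the monoid. The rules (E) and (Z) reduce length, while all other rules preserve it.

### 3.2. Local confluence theorem

**Theorem 6.** *For every scanner $S$, the system $R(S)$ is locally confluent.*

*Proof.* No rule removes the last occurrence of $0$ from a word, and every word containing $0$ reduces to $0$. Hence all overlaps involving (Z) are joinable.

Write $c$ for an arbitrary column and $g$ for an arbitrary letter of $\Gamma$. The remaining left-hand sides have the following shapes.

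| Rules | Left-hand sides |
|---|---|
| track | $cc$, $\ g\tau c$, $\ c{\dashv}$, $\ {\vdash_i}\tau c$ |
| diagonal | $gg$, $\ {\vdash_i}g$ |
| (M) | $\tau c$ |
| (E) | $\tau{\dashv}$, $\ ge$, $\ {\vdash_i}e$ |

Comparing these shapes leaves four kinds of potential overlaps.

**Two track rules.** Two distinct steps on the same track cannot overlap, since they would give an overlap of $S$. For steps on different tracks there are three cases.

* Both steps are (T2). The overlap is $x\tau\binom yv$, for rules $xy\to x'y'$ and $xv\to x''v'$ of $S$. After either step, one application of (T1) on the other track gives $\tau\binom{x'}{x''}\binom{y'}{v'}$.
* Both steps are (T4). The overlap is ${\vdash_i}\tau\binom yv$. Either step leaves the other applicable. Both orders give ${\vdash_{i+\omega+\omega'}}\tau\binom{y'}{v'}$, where $\omega,\omega'$ are the two weights.
* At least one step is (T1) or (T3). The left-hand sides then share only columns and possibly $\dashv$. In the shared columns, each step depends on and changes only the entries of its own track. Neither step changes $\dashv$ or separates the letters of the other left-hand side. Hence the steps commute.

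**A track rule and (M).** By symmetry, assume that the track rule acts on the upper track.

* For (T1), the overlap is $\tau\binom xx\binom yv$. The result of (M) is $x\tau\binom yv$. By (T2) it reduces to $\tau\binom{x'}x\binom{y'}v$, which is the result of (T1).
* For (T2), the overlap is $x\tau\binom yy$. The result of (M) is $xy\tau$, which reduces to $x'y'\tau$. The result of (T2) reduces as follows:
$$\tau\tbinom{x'}x\tbinom{y'}y\to\tau\tbinom{x'}{x'}\tbinom{y'}{y'}\to^2x'y'\tau .$$
* For (T3), the overlap is $\tau\binom xx{\dashv}$. The result of (M) is $x\tau{\dashv}$, which reduces to $e$. The result of (T3) reduces as follows:
$$\tau\tbinom{x'}x{\dashv}\to\tau\tbinom{x'}{x'}{\dashv}\to x'\tau{\dashv}\to^2e .$$
* For (T4), the overlap is ${\vdash_i}\tau\binom yy$. The result of (M) is ${\vdash_i}y\tau$, which reduces to ${\vdash_i}y'\tau$. Since $2\omega=0$, the result of (T4) reduces as follows:
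$${\vdash_{i+\omega}}\tau\tbinom{y'}y\to{\vdash_i}\tau\tbinom{y'}{y'}\to{\vdash_i}y'\tau .$$

**A diagonal rule followed by (D1) or (T2).** The shared letter would end the first left-hand side and begin the second. It would thus belong to $\Gamma_R\cap\Gamma_L=\varnothing$, so this case does not occur.

**A diagonal rule followed by a rule $ye\to e$.** If the overlap is $xye$, both results reduce to $e$. If it is ${\vdash_i}ye$, both reduce to ${\vdash_i}e$.

The claim follows from Lemma 2. ∎

### 3.3. Termination and collapse

The preceding proof used nothing about the runs of $S$. Nevertheless, these runs decide whether $R(S)$ presents a non-trivial monoid.

**Theorem 7.** *Let $S$ be a scanner.*

1. *If $S$ terminates, then $R(S)$ is complete and presents an infinite monoid. Moreover,*
$$d_{R(S)}(n)\le (n+1)\big(4d_S(n)+n\big)+n .$$
2. *If $S$ has an odd cycle, then $R(S)$ presents the trivial monoid and is not confluent.*

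*Proof.* *Ad 1.* Define homomorphisms $\pi_1,\pi_2:\Sigma^*\to(\Gamma\cup\{\vdash,\dashv\})^*$ as follows. Both fix $\Gamma$ and $\dashv$, send $\vdash_0$ and $\vdash_1$ to $\vdash$, and erase $\tau$, $e$ and $0$. On columns, $\pi_1$ takes the upper entry and $\pi_2$ the lower entry.

Consider a derivation from a word of length at most $n$ that uses neither (E) nor (Z).

* A track step induces an $S$-step on one projection and leaves the other unchanged. A diagonal step induces an $S$-step on both. A step (M) changes neither. Hence there are at most $2d_S(n)$ track and diagonal steps.
* A step (M) removes one column, a step (T2) adds one, and the other steps preserve the number of columns. Hence there are at most $n+2d_S(n)$ steps (M).

Such a derivation therefore has at most $4d_S(n)+n$ steps. An arbitrary derivation from a word of length at most $n$ contains at most $n$ steps (E) or (Z). These divide it into at most $n+1$ derivations of the kind just considered, which gives the bound.

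Completeness follows from Theorem 6 and Lemma 2. The irreducible words $\tau^k$ represent infinitely many elements.

*Ad 2.* Let ${\vdash}w{\dashv}\to^+{\vdash}w{\dashv}$ be an odd cycle, with $w=x_1\cdots x_m$, and put

$$W_i={\vdash_i}\,\tau\tbinom{x_1}{x_1}\cdots\tbinom{x_m}{x_m}{\dashv}.$$

* Performing the cycle on the upper track, by (T1), (T3) and (T4), gives $W_0\to^+W_1$.
* Merging and erasing gives $W_i\to^*{\vdash_i}w\tau{\dashv}\to^*{\vdash_i}e$.

Thus $W_0$ reduces both to $\lambda$ and to $0$. These words are irreducible, so $R(S)$ is not confluent. Moreover, $z\leftrightarrow^*z0\to0\leftrightarrow^*\lambda$ for every letter $z$, so the monoid is trivial. ∎

**Example 8.** Let $\Gamma_L=\{q\}$ and $\Gamma_R=\{p\}$, with rules $q{\dashv}\to p{\dashv}$ and ${\vdash}p\to{\vdash}q$, the latter of weight $1$. Then

$$\lambda\ {}^*\!\!\leftarrow\ {\vdash_0}\tau\tbinom qq{\dashv}\ \to\ {\vdash_0}\tau\tbinom pq{\dashv}\ \to\ {\vdash_1}\tau\tbinom qq{\dashv}\ \to^*\ 0 .$$

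A step on one track can always be matched on the other track, and this restores agreement with the original parity. However, the first track can also restore agreement by completing a cycle on its own, and then the parity has changed.

## 4. Examples of scanners from Post's correspondence problem

An instance $P$ of Post's correspondence problem is a list $(u_1,v_1),\dots,(u_k,v_k)$ of pairs of non-empty words over a finite alphabet $\Delta$. A *solution* is a sequence $j_1,\dots,j_m$, with $m\ge1$, such that $u_{j_1}\cdots u_{j_m}=v_{j_1}\cdots v_{j_m}$. The set of solvable instances is recursively enumerable but not decidable [13]. Hence the set of unsolvable instances is not recursively enumerable.

### 4.1. The scanner of an instance

Our scanner checks a proposed solution one letter at a time. After a successful check, it restores its input and starts again.

**Definition 9.** A *cell* is a triple $(j,s,t)$, where $s$ is a suffix of $u_j$ and $t$ is a suffix of $v_j$. These possibly empty suffixes are its *unread* upper and lower words. For $c=(j,s,t)$, the corresponding *fresh* cell is $c^\circ=(j,u_j,v_j)$.

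Let $C$ be the set of cells, let $\overline C$ be a disjoint copy of $C$, and put

$$Q=\{q_0\}\cup\{q_{a,b}:a,b\in\Delta\cup\{\lambda\}\},\qquad \Gamma_L=Q\cup\overline C,\qquad\Gamma_R=C\cup\{p,p^\circ\}.$$

The scanner $S_P$ has the following rules.

* **(S1)** $q_{a,b}\,(j,s,t)\to\overline{(j,s',t')}\,q_{a',b'}$. If $a=\lambda$ and $s\ne\lambda$, then $a'$ is the first letter of $s$ and $s=a's'$. Otherwise $(a',s')=(a,s)$. The pair $(b',t')$ is obtained from $(b,t)$ in the same way. For each cell $c$, there is also a rule with left-hand side $q_0c$ and the same right-hand side as the rule for $q_{\lambda,\lambda}c$.
* **(S2)** $q_{a,a}{\dashv}\to p{\dashv}$ for $a\in\Delta$.
* **(S3)** $q_{\lambda,\lambda}{\dashv}\to p^\circ{\dashv}$.
* **(S4)** $\overline c\,p\to p\,c$ and $\overline c\,p^\circ\to p^\circ c^\circ$ for $c\in C$.
* **(S5)** ${\vdash}p\to{\vdash}q_0$ of weight $0$, and ${\vdash}p^\circ\to{\vdash}q_0$ of weight $1$.

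These rules satisfy Definition 4. There is no rule for $q_0{\dashv}$, so the empty sequence of cells is never accepted.

**Lemma 10.** *If $P$ has a solution, then $S_P$ has an odd cycle. Otherwise $S_P$ terminates and $d_{S_P}(n)=O(n^2)$.*

*Proof.* Consider first a word ${\vdash}q_0c_1\cdots c_m{\dashv}$ with $m\ge1$. Let $U$ and $V$ be the concatenations of the unread upper and lower words of its cells. The pass to the right removes the first letter of $U$ and the first letter of $V$, where these exist. There are three outcomes.

* Both letters exist and are equal. The head returns via (S2), (S4) and (S5), with no further change to the cells. We call this a *matching round*.
* Both $U$ and $V$ are empty. The head returns via (S3), (S4) and (S5), and makes every cell fresh. We call this a *resetting round*.
* In all other cases, the head stops at the right marker.

Suppose that the cells are fresh and that their indices form a solution. Then $|U|$ matching rounds and one resetting round lead back to the initial word. The total weight is $1$, so this is an odd cycle.

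Now suppose that $P$ has no solution, and consider an arbitrary word over $\Gamma\cup\{\vdash,\dashv\}$. Call the letters of $Q\cup\{p,p^\circ\}$ *heads*. The *zone* of an occurrence of a head $h$ is the maximal factor in $\overline C^{\,*}hC^*$ that contains it. Distinct zones are disjoint.

Every step involves exactly one head, changes only its zone, and preserves the length and form of that zone. A zone never ends in a letter of $\overline C$ and never begins with a letter of $C$. Hence a step cannot enlarge a neighbouring zone. The zones therefore occupy fixed intervals and evolve independently.

Fix a zone with $m$ cells, and let $K=\max_j(|u_j|+|v_j|)$. Divide the steps in this zone after each application of (S5). Each part has at most $2m+2$ steps. Each part between two applications of (S5) is a matching or a resetting round, and such a part exists only if $m\ge1$.

* At most one of these rounds is resetting. Indeed, between two successive resetting rounds, the matching rounds would start from fresh cells and exhaust $U$ and $V$ together, letter by letter. The indices of the cells would then form a solution.
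* Each matching round removes two of the at most $Km$ unread letters. Hence there are at most $Km/2$ consecutive matching rounds.

The zone thus admits at most $(Km+3)(2m+2)$ steps. Since the zones are disjoint, summing over them gives $d_{S_P}(n)=O(n^2)$. ∎

### 4.2. Proof of Theorem 1

Put $R_P=R(S_P)$. This system is computable from $P$, has rules of the stated form, and is locally confluent by Theorem 6. Statements 1 and 2 follow from Lemma 10 and Theorem 7. Finally, the trivial monoid has the finite complete presentation $\{z\to\lambda:z\in\Sigma\}$. ∎

## 5. Decision problems for monoids with finite complete presentations

### 5.1. The uniform word problem

Every $R_P$ belongs to $\mathcal C$, and $\lambda\leftrightarrow^*0$ holds in $R_P$ exactly when $P$ has a solution. This proves the following.

**Corollary 11.** *The uniform word problem and the triviality problem are undecidable on $\mathcal C$. This remains true under the stronger promise that the monoid has a finite complete presentation with no length-increasing rules and with derivational complexity $O(n^3)$.*

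### 5.2. Homomorphisms and embeddings

Call a sequence of finitely generated monoids $K_0,K_1,\dots$ *effective* if a generating alphabet of $K_j$ is computable from $j$, and equality of two words in $K_j$ is decidable uniformly in $j$.

**Theorem 12.** *For every effective sequence $(K_j)$, there is an unsolvable instance $P$ such that every semigroup homomorphism from the infinite monoid $M_P$ to any $K_j$ is constant.*

*Proof.* Let $X$ be the set of instances $P$ for which some semigroup homomorphism $\varphi:M_P\to K_j$ is non-constant. Write $1$ for the identity of $M_P$.

* A semigroup homomorphism is specified by words for $\varphi(1)$ and for the images of the letters. These words define a homomorphism exactly when $\varphi(1)$ is idempotent, acts as a two-sided identity on the images of the letters, and the rules of $R_P$ hold with $\lambda$ interpreted as $\varphi(1)$. These are finitely many decidable conditions.
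* If $\varphi(1)=\varphi(0)$, then $\varphi(z)=\varphi(z)\varphi(1)=\varphi(z)\varphi(0)=\varphi(0)$ for all $z\in M_P$. Hence $\varphi$ is non-constant exactly when $\varphi(1)\ne\varphi(0)$, which is also decidable.

Thus $X$ is recursively enumerable. By Theorem 1, it contains only unsolvable instances. Since the set of all unsolvable instances is not recursively enumerable, one of them lies outside $X$. ∎

Two choices of $(K_j)$ are of particular interest.

**Corollary 13.**

1. *No finitely generated monoid with decidable word problem contains all monoids that have a finite complete presentation of derivational complexity $O(n^3)$.*
2. *Let $\mathcal T$ be a recursively enumerable class of finite terminating systems. Some monoid with a finite complete presentation of derivational complexity $O(n^3)$ embeds in no monoid presented by a confluent member of $\mathcal T$.*

*Proof.* For 1, use a constant sequence. For 2, confluence is decidable for finite terminating systems. The confluent members of $\mathcal T$, together with the trivial monoid, therefore give an effective sequence. ∎

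For instance, $\mathcal T$ may consist of all systems proved terminating by any sound collection of methods with checkable certificates. The obstruction in Corollary 13 is not one of complexity, since the monoids concerned have polynomial-time word problems.

### 5.3. Markov properties

**Theorem 14.** *Let $A$ and $B$ be monoids with finite complete presentations. From $P$ one can compute a presentation in $\mathcal C$ whose monoid is isomorphic to $A$ if $P$ has a solution, and contains $B$ otherwise.*

*Proof.* Fix finite complete systems $R_A$ and $R_B$ for $A$ and $B$, with alphabets disjoint from each other and from that of $R_P$. Let $R'$ consist of $R_P$, $R_B$, and the rules $b0\to0$ and $0b\to0$ for the letters $b$ of $R_B$. We output $R'\cup R_A$.

* If $P$ has no solution, then $R'$ and $R'\cup R_A$ are complete by Lemma 3, and $B$ embeds in the resulting monoid.
* If $P$ has a solution, then $0$ is both a zero and the identity of the monoid presented by $R'$. That monoid is trivial, so $R'\cup R_A$ presents $A$. ∎

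**Corollary 15.** *The following are undecidable on $\mathcal C$.*

1. *Every isomorphism-invariant property that holds for some monoid $A$ and fails for all monoids containing some monoid $B$, where $A$ and $B$ have finite complete presentations.*
2. *Being trivial, finite, commutative, free, a group, or cancellative.*
3. *Being isomorphic to $A$, for any fixed monoid $A$ with a finite complete presentation.*

*Proof.* Statement 1 is immediate from Theorem 14. For 2, take $A$ trivial, or free of rank one in the case of freeness. Take for $B$ the bicyclic monoid, presented by the complete system $\{ab\to\lambda\}$. It is infinite, non-commutative and non-cancellative. For 3, Corollary 13(1) supplies a monoid $B$ with a finite complete presentation that does not embed in $A$. ∎

### 5.4. Confluence criteria

Many criteria establish confluence without a termination proof. The following result shows that such criteria cannot replace the termination hypothesis of Newman's lemma, even on systems that do terminate.

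**Corollary 16.**

1. *No recursively enumerable class of finite confluent string rewriting systems contains all finite complete systems.*
2. *There is no computable function $L$ such that every finite locally confluent system $R$ that terminates on all words of length at most $L(R)$ is confluent.*
3. *For every consistent, recursively axiomatized extension $T$ of Peano arithmetic, there is a finite complete system presenting an infinite monoid whose non-triviality is not provable in $T$.*

*Proof.* *Ad 1.* Such a class would contain $R_P$ exactly when $P$ is unsolvable, and would therefore yield an enumeration of the unsolvable instances.

*Ad 2.* Since $R_P$ has no length-increasing rules, its termination on words of length at most $L(R_P)$ can be decided by searching a finite graph for cycles. By Theorem 1, this test would succeed exactly when $P$ is unsolvable.

*Ad 3.* Triviality of $M_P$ is a $\Sigma_1$ statement, so $T$ proves it whenever it is true. By consistency, the instances for which $T$ proves non-triviality are all unsolvable. They form a recursively enumerable set, which must therefore omit some unsolvable instance. ∎

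## 6. Conclusions

### 6.1. Concluding remarks

We have shown that the existence of a finite complete presentation gives no uniform solution to the word problem, and that Markov's theorem holds within this class of monoids. Both results come from one mechanism. Each overlap of a comparison system is resolved by a few local steps. Confluence, on the other hand, fails as soon as one track can run through an odd cycle and meet the other track again, and this can be made to depend on an undecidable problem.

### 6.2. Related work

The closest earlier result is that of Sattler-Klein [14], who proved undecidability of triviality, finiteness, commutativity, freeness and the group property for finitely presented monoids with decidable word problem and regular complete presentations. She obtained the same conclusions for monoids with tractable word problems. Theorem 1 gives these conclusions under a promise that implies both of hers, since for unsolvable $P$ the monoid $M_P$ is infinite, has a zero, and is non-commutative (the words ${\vdash_0}\tau$ and $\tau{\vdash_0}$ are irreducible). Bauer and Otto [1] showed that word problems of monoids with finite complete presentations can have very high complexity. That result concerns individual monoids and does not address uniformity.

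The idea behind comparison systems goes back to Huet's term rewriting system [7]

$$f(x,x)\to a,\qquad f(x,g(x))\to b,\qquad c\to g(c),$$

which has no critical pairs and is not confluent. See also Klop [9] for related examples. These examples rely on repeated variables, which string rewriting lacks. Theorem 6 supplies an equality test by string rules that remains locally confluent while both of its arguments are being rewritten, and on all words, including ill-formed ones.

The scanner $S_P$ is a variant of known encodings. Undecidability of termination for length-preserving systems is due to Caron [5], and Wang, Sakai, Nishida, Sakabe and Kusakari [16] used Post's problem to show that confluence of such systems is undecidable. Geser, Middeldorp, Ohlebusch and Zantema [6] studied undecidability of confluence relative to weaker properties for term rewriting. Our applications need a stronger alternative than these results state: completeness in one case, and collapse of the presented monoid in the other.

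The deductions in Section 5 follow the patterns of Markov's theorem [10] and of the argument of Boone and Rogers [4] against a universal group with solvable word problem.

### 6.3. Future work

Our construction uses erasure and a zero, and it does not settle the uniform word problem for *groups* with finite complete presentations. Nor does it decide whether every finitely generated monoid with decidable word problem embeds in a monoid with a finite complete presentation. Finally, our termination proof does not provide a *total* reduction order. It would be interesting to know whether Corollary 11 persists for presentations compatible with such an order, as is customary for Gröbner bases but not required in Bergman's diamond lemma [2].

## References

[1] G. Bauer and F. Otto. Finite complete rewriting systems and the complexity of the word problem. *Acta Informatica* 21 (1984), 521–540.

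[2] G. M. Bergman. The diamond lemma for ring theory. *Advances in Mathematics* 29 (1978), 178–218.

[3] R. V. Book and F. Otto. *String-Rewriting Systems*. Springer, 1993.

[4] W. W. Boone and H. Rogers, Jr. On a problem of J. H. C. Whitehead and a problem of Alonzo Church. *Mathematica Scandinavica* 19 (1966), 185–192.

[5] A.-C. Caron. Linear bounded automata and rewrite systems: influence of initial configurations on decision properties. In *TAPSOFT '91*, LNCS 493, Springer, 1991.

[6] A. Geser, A. Middeldorp, E. Ohlebusch and H. Zantema. Relative undecidability in term rewriting. Technical report UU-CS-1996-45, Utrecht University, 1996.

[7] G. Huet. Confluent reductions: abstract properties and applications to term rewriting systems. *Journal of the ACM* 27 (1980), 797–821.

[8] D. Kapur and P. Narendran. A finite Thue system with decidable word problem and without equivalent finite canonical system. *Theoretical Computer Science* 35 (1985), 337–344.

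[9] J. W. Klop. *Combinatory Reduction Systems*. PhD thesis, Utrecht University, 1980.

[10] A. A. Markov. The impossibility of algorithms for the recognition of certain properties of associative systems. *Doklady Akademii Nauk SSSR* 77 (1951), 953–956.

[11] M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Annals of Mathematics* 43 (1942), 223–243.

[12] F. Otto. On deciding whether a monoid is a free monoid or is a group. *Acta Informatica* 23 (1986), 99–110.

[13] E. L. Post. A variant of a recursively unsolvable problem. *Bulletin of the American Mathematical Society* 52 (1946), 264–268.

[14] A. Sattler-Klein. New undecidability results for finitely presented monoids. In *Rewriting Techniques and Applications (RTA 1997)*, LNCS 1232, Springer, 1997. doi:10.1007/3-540-62950-5_62.

[15] C. C. Squier. Word problems and a homological finiteness condition for monoids. *Journal of Pure and Applied Algebra* 49 (1987), 201–217.

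[16] Y. Wang, M. Sakai, N. Nishida, T. Sakabe and K. Kusakari. Confluence of length preserving string rewriting systems is undecidable. *RIMS Kôkyûroku* 1554, 2007.

## Appendix A. Proofs not included in the main text

**Proof of Lemma 3.** Decompose a word into maximal non-empty *blocks* over $\Sigma_1$ or over $\Sigma_2$. The *height* of a block over $\Sigma_i$ is the greatest length of an $R_i$-derivation from it. This is finite by termination and König's lemma. Assign to each word the triple

$$(\text{number of blocks},\ \text{sum of the heights of the blocks},\ \text{length}),$$

and order the triples lexicographically.

* A step of $R_1$ or $R_2$ takes place within one block. If it empties the block, the first component decreases. Otherwise the first component is unchanged and the second decreases.
* A step $b0\to0$ or $0b\to0$, with $b\in\Sigma_2$, removes an end letter of a block over $\Sigma_2$. If it empties the block, the first component decreases. Otherwise the first component is unchanged and the third decreases. The second does not increase, because a derivation from a factor of a block extends to a derivation from the block.

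Both systems therefore terminate.

An overlap either belongs to one of $R_1$ and $R_2$, where it is joinable, or involves one of the additional rules in statement 2. In the latter case it contains $0$. So do the results of both steps, and both reduce to $0$. By Lemma 2, the systems are complete.

Finally, every $R_i$-irreducible word over $\Sigma_i$ remains irreducible in the larger system. Distinct such words thus represent distinct elements, which gives the embeddings. ∎
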